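\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\V}{\mathbb V}
\newcommand{\LL}{\mathbb L}
\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
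\DeclareMathOperator{\val}{val}

\title{Homological mirror symmetry for complements of generic hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for all $n,k\ge1$, the $\Z$-graded wrapped Fukaya category of the complement of $n+k+1$ generic hyperplanes in $\mathbb{CP}^n$ is the derived category of the union of toric varieties proposed by Lekili and Polishchuk. They had established this for $k=1$ and for $n\le2$. We also prove their conjecture with a stop, and the Landau--Ginzburg versions of both statements with the universal grading, over any regular ring of finite dimension. The main step realizes the chambers of a real arrangement as Koszul matrix factorizations. It gives toric mirrors for the partially wrapped Fukaya categories of many non-generic arrangements as well.
\end{abstract}

\maketitle

\section{Introduction}

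For an affine variety, homological mirror symmetry predicts that the wrapped Fukaya category can be computed from coherent sheaves, or from matrix factorizations, on a mirror space. A basic family of test cases is
\[ M_{n,m}=\Sym^n(\mathbb P^1\setminus\{m+1\text{ points}\}), \]
the complement of $m+1$ generic hyperplanes in $\mathbb{CP}^n$. In \cite{LP1}, Lekili and Polishchuk described a partially wrapped Fukaya category of $M_{n,m}$ by an explicit formal algebra, for all $m\ge n$. For the pair-of-pants, $m=n+1$, they found the same algebra on the B-side and deduced that
\[ \WW(M_{n,n+1})\simeq D^b\Coh(X_1\cdots X_{n+1}=0). \]
In the sequel \cite{LP2} they proposed a mirror for every $m$ and confirmed it for $n\le2$. We confirm it in all dimensions.

Our construction is already visible for the three-punctured sphere. Write it as the line $1+z_1-z_2=0$ in $(\mathbb C^*)^2$. Its mirror has a coordinate for each term of this equation, and its potential is $y_0y_1y_2$. The real locus consists of three arcs, and along each arc every term has a fixed sign. Collecting the positive terms and the negative terms factors the potential. For instance, on $-1<z_1<0$ only the constant term is positive, and we obtain $y_0\cdot(y_1y_2)$. This matrix factorization is mirror to the arc.

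In general there are several equations, and we take the tensor product of these factorizations on a toric variety. The morphisms between the resulting objects turn out to be computed by tropical polyhedra. These are empty or contractible, which is why the computation can be done in every dimension.

\subsection{New results}

Put $m=n+k$ with $n,k\ge1$. Subdivide the orthant $\R^n_{\ge0}\times\R^k_{\ge0}$ by the hyperplanes
\begin{equation}\label{shuffle}
x_1+\dots+x_i=v_1+\dots+v_j,\qquad 1\le i\le n,\quad 1\le j\le k.
\end{equation}
This fan defines a smooth toric scheme $\ov\YY_{n,k}$, projective and birational over the affine space with coordinates $X_1,\dots,X_n,V_1,\dots,V_k$. Let $\YY_{n,k}$ be the open subset on which $X_{n+1}=V_1\cdots V_k/X_1\cdots X_n$ is regular. Let $\ov\ZZ_{n,k}$ and $\ZZ_{n,k}$ be the subschemes $V_1=\dots=V_k=0$ of these two schemes. Up to reversing the numbering of the $V_j$, these are the spaces of \cite[Sec.~1.3, 1.4]{LP2}. Finally, let $\Lambda_1$ be the stop of $M_{n,m}$ given by a point on one boundary circle of the punctured sphere.

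\begin{thm}\label{main}
Let $\kk$ be a regular Noetherian ring of finite Krull dimension, and let $w=U_1V_1+\dots+U_kV_k$. For all $n,k\ge1$ and every grading datum $\LL$ (see Sec.~\ref{gradings}), there are equivalences over $\kk$
\begin{align*}
\WW_\LL(M_{n,n+k},\Lambda_1)&\simeq\MF_\LL(\ov\YY_{n,k}\times\A^k_U,\,w),\\
\WW_\LL(M_{n,n+k})&\simeq\MF_\LL(\YY_{n,k}\times\A^k_U,\,w).
\end{align*}
Removing the stop corresponds to restricting to the open subset.
\end{thm}

The theorem includes the universal grading by $\Z^{n+k+1}$. Now let $\eta_0$ be the $\Z$-grading in which the Reeb loops around $n+1$ of the punctures, including the one with the stop, have degree $0$, and the loops around the other $k$ have degree $2$.

\begin{cor}\label{coh}
For all $n,k\ge1$ there are equivalences of $\Z$-graded categories over $\kk$
\[ \WW(M_{n,n+k},\Lambda_1,\eta_0)\simeq D^b\Coh(\ov\ZZ_{n,k}),\qquad
\WW(M_{n,n+k},\eta_0)\simeq D^b\Coh(\ZZ_{n,k}). \]
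\end{cor}

For $k=1$ the second equivalence is the mirror theorem of \cite{LP1}. Together, Theorem~\ref{main} and Corollary~\ref{coh} prove \cite[Conj.~1.4.1]{LP2} and the two assertions about $\WW(M_{n,n+k})$ in \cite[Conj.~1.2.1]{LP2}. The latter conjecture has a third assertion, about a relative Fukaya category deforming $\WW(M_{n,n+k})$, which we do not address.

The B-side argument does not need the arrangement to be generic. It applies to a system of linear equations with any prescribed pattern of zero coefficients and nonzero constant terms, near any generic tropical limit. We call the resulting arrangements \emph{sparse} (Sec.~\ref{toric}). They may contain parallel hyperplanes, for example.

\begin{thm}\label{sparse-intro}
Let $(\V,\xi)$ be a sparse polarized arrangement, and let $(\ov\XX,w)$ be its toric Landau--Ginzburg model. Then the perfect derived category of the hypertoric algebra $\widetilde B(\V)$ is equivalent to $\MF_\LL(\ov\XX,w)$, for every grading datum.
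\end{thm}

Combined with a theorem of Lee, Li, Liu and Mak \cite{LLLM}, this gives mirror symmetry for the complexified complement of $\V$ with the stop defined by $\xi$ (Corollary~\ref{sparse-hms}). For an arbitrary simple arrangement we obtain only a fully faithful embedding into matrix factorizations on a toric stack (Proposition~\ref{embedding}). We treat the fully wrapped category only for generic arrangements.

\subsection{Relation to other works}

The case $n=1$ goes back to \cite{AAEKO}. Hypersurfaces in tori were treated by Gammage and Shende \cite{GS}, and Batyrev--Borisov complete intersections by Ko\v zevnikov \cite{Ko}. Our toric models are of the type proposed by Abouzaid, Auroux and Katzarkov \cite{AAK}.

Apart from \cite{LP1,LP2}, the closest work is that of Morimura, Sibilla and Zhou \cite{MSZ}. They treat fully wrapped categories of complete intersections in tori by gluing Nadler's $\Z/2$-graded equivalence for pairs-of-pants. Since $M_{n,m}$ is such a complete intersection, the $\Z/2$-graded case over $\mathbb C$ of the second equivalence in Theorem~\ref{main} overlaps with their Theorem~B, and we do not claim it as new. Our proof is independent of theirs. It gives the $\Z$-graded and multigraded statements, the statements with a stop, general coefficients, and explicit mirrors of the generators.

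All our symplectic input comes from \cite{LP1}, which rests on \cite{Au1,GPS}, and from \cite{LLLM}. The plan of matching formal algebras in the presence of a stop and then localizing is that of \cite{LP1}. The algebra $\widetilde B(\V)$ was introduced in \cite{BLPW}, and its relation to symmetric products was found in \cite{LLM}. For pairs-of-pants, the rule attaching a factorization to a real component is due to Auroux \cite{Au2}. We also use Viro's patchworking \cite{St}, tropical convexity \cite{DS}, and rounded divisors like those of Bondal \cite{Bo}. The support argument in Sec.~\ref{generation} is modelled on the classification of thick subcategories for hypersurfaces \cite{Ste}.

Sec.~\ref{review} recalls the algebra of chambers. Sec.~\ref{Aside} describes stop removal in terms of this algebra. Sec.~\ref{Bside} contains the main work and proves Theorem~\ref{sparse-intro}. The two sides are compared in Sec.~\ref{hms}.

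\medskip\noindent
{\it Conventions.} The ring $\kk$ is as in Theorem~\ref{main}. Pre-triangulated categories and their quotients are split-closed, and ``generate'' allows direct summands and grading shifts. Intervals $[a,b]$ consist of integers, and $\one_Q$ is the indicator vector of a set $Q$.

\section{A brief review of polarized arrangements and gradings}\label{review}

\subsection{The algebra of chambers}

A \emph{polarized arrangement} is an affine subspace $\V\subset\R^m$ together with an affine function $\xi$ on it. We always assume two things. First, the coordinate hyperplanes cut out a simple arrangement: a nonempty intersection of $r$ of them has codimension $r$ in $\V$. Second, $\xi$ is nonconstant on every line of the arrangement. The directions of these lines are the tangent vectors to $\V$ of minimal support.

For $\alpha\in\Z^m$ and $Q\subset[1,m]$, define a chamber and its face by
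\[ \Delta_\alpha=\{z\in\V:(-1)^{\alpha_i}z_i\ge0\text{ for all }i\},\qquad
\Delta_\alpha^Q=\{z\in\Delta_\alpha: z_i=0\text{ for }i\in Q\}. \]
By simplicity, a nonempty face $\Delta_\alpha^Q$ has a point with $z_i\ne0$ for all $i\notin Q$. Call $\alpha$ \emph{admissible} if $\Delta_\alpha\ne\emptyset$ and $\xi$ is bounded above on $\Delta_\alpha$. The recession cone of a chamber is spanned by directions of lines. Hence
\begin{equation}\label{recession}
\text{for admissible }\alpha,\ \xi\text{ strictly decreases along each nonzero recession vector of }\Delta_\alpha.
\end{equation}

For $\alpha\le\beta$ in $\Z^m$, put $\Delta_{\alpha\beta}=\Delta_\alpha^Q=\Delta_\beta^Q$, where $Q=\{i:\alpha_i<\beta_i\}$. Define a $\kk$-linear category $\cA$ with object set $\Z^m$ by
\[ \cA(\alpha,\beta)=\begin{cases}\kk\cdot f_{\alpha\beta}&\text{if }\alpha\le\beta\text{ and }\Delta_{\alpha\beta}\ne\emptyset,\\0&\text{otherwise,}\end{cases}
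\qquad f_{\beta\gamma}f_{\alpha\beta}=f_{\alpha\gamma}. \]
Translation by $2\Z^m$ acts on $\cA$. Thus any set of chambers defines a $\Z^m$-graded algebra, whose part of weight $a$ from $\alpha$ to $\beta$ is $\cA(\alpha,\beta+2a)$. The morphisms $f_{\alpha,\alpha+2\one_i}$ give a central element $t_i$ of weight $\one_i$. We write $A$ for the algebra of the admissible chambers. It is the algebra $\widetilde B(\V)$ of \cite{BLPW}, over $\kk$.

For any $\beta\in\Z^m$, let $M_\beta$ be the following quotient of the graded $A$-module $\cA(-,\beta)$:
\begin{equation}\label{Mbeta}
M_\beta(\alpha)=\begin{cases}\kk\cdot f_{\alpha\beta}&\text{if }\alpha\le\beta\text{ and the face }\Delta_{\alpha\beta}\text{ is unbounded},\\0&\text{otherwise.}\end{cases}
\end{equation}
All of this depends only on the oriented matroid of the affine functions $1,z_1,\dots,z_m,\xi$.

\subsection{Gradings}\label{gradings}

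Following \cite[Sec.~2.1]{LP2}, we grade complexes by an abelian group $\LL$ equipped with a parity homomorphism $\LL\to\Z/2$ and an odd element $l$, the degree of differentials. A \emph{grading datum} consists of such a group and even elements $\deg t_1,\dots,\deg t_m\in\LL$. The universal datum is $\LL_u=\Z l\oplus\Z^m$ with $\deg t_i=\one_i$. We call the two components of a degree in $\LL_u$ the cohomological degree and the weight. Any $\LL_u$-graded category can be regraded along the homomorphism $\LL_u\to\LL$. We write $\Perf_\LL(A)$ for the category of perfect $\LL$-graded dg modules over $A$.

\section{A-side}\label{Aside}

\subsection{Generators}

Fix real numbers $\pi_1<\dots<\pi_m<\pi_*$, with $m>n$. Identify $M=M_{n,m}$ with the space of monic polynomials $f$ of degree $n$ such that all $f(\pi_i)\ne0$. The real monic polynomials, with $z_i=f(\pi_i)$ and $\xi=f(\pi_*)$, form the \emph{cyclic} polarized arrangement.

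Let $\ell_0,\dots,\ell_m$ be the intervals into which $\pi_1,\dots,\pi_m$ divide $\R$. For an $n$-element subset $S\subset[0,m]$, the Lagrangian $L_S=\prod_{a\in S}\ell_a$ is the interior of a chamber $\Delta_S$.

For any $S\subset[0,m]$, a \emph{block} of $S$ is an interval $[j+1,j']$, where $j<j'$ are consecutive elements of $[0,m]\setminus S$. One can choose a root in each closed interval $\ov\ell_a$, $a\in S$, so that all $\pi_i$ with $i\in Q$ occur among the roots, if and only if $Q$ contains no block of $S$. For $|S|=n$ this is the criterion for $\Delta_S^Q\neq\emptyset$.

The admissible chambers are the $\Delta_S$ with $0\notin S$. Indeed, on these $f(\pi_*)\le(\pi_*-\pi_1)^n$. If $0\in S$, a root can tend to $-\infty$. Every chamber not of the form $\Delta_S$ contains polynomials with an arbitrarily large positive quadratic factor. In both of these cases $\xi$ is unbounded above.

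Let $\Lambda_1,\Lambda_2$ be the two stops at the puncture $\infty$ used in \cite{LP1}. Take the grading structure in which the Reeb loops $t_i$ around the points $\pi_i$ have degree $0$. Chords between contractible Lagrangians also have classes in $H_1(M)=\Z^m$, so these Lagrangians form an $\LL_u$-graded category. Regrading it and passing to the split-closed envelope defines $\WW_\LL$. For $\LL=\Z$ or $\Z/2$ this is the usual Fukaya category with the corresponding grading.

\begin{thm}[{\cite[Thm.~3.2.5, Thm.~3.3.1, Rem.~3.3.2, Prop.~3.3.3]{LP1}}]\label{LPthm}
Put $\WW=\WW(M,\Lambda_1\cup\Lambda_2)$.

(i) The $L_S$ generate $\WW$. After suitable shifts, their morphism algebra lies in cohomological degree $0$ and is the $\Z^m$-graded algebra of the chambers $\Delta_S$.

(ii) For an $(n-1)$-element subset $I\subset[0,m]$ with complement $j_1<\dots<j_r$, form the complexes
\[ T_1(I)=\{L_{I\cup j_1}\to\dots\to L_{I\cup j_r}\},\qquad T_2(I)=\{L_{I\cup j_r}\to\dots\to L_{I\cup j_1}\}, \]
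whose maps are the lowest generators. Let $\DD_1$ be generated by the $T_1(I)$ with $m\notin I$, and $\DD_2$ by the $T_2(I)$ with $0\notin I$. Then $\WW(M,\Lambda_1)\simeq\WW/\DD_2$ and $\WW(M)\simeq\WW/\langle\DD_1,\DD_2\rangle$.
\end{thm}

We have stated (i) in the language of \cite{LLM}. The relations in \cite{LP1} say that a monomial starting at $L_S$ vanishes exactly when the set of punctures it involves contains a block of $S$. In (ii) we use the reduction of generators in \cite[Rem.~3.3.2]{LP1} for $\DD_2$, and its reflected form for $\DD_1$.

The theorem holds for every grading datum. Indeed, the algebra in (i) is formal for degree reasons, and the quotient functors are homogeneous. Moreover, an object lies in the subcategory generated by other objects exactly when its identity vanishes in the quotient, and for homogeneous objects this is unaffected by regrading.

\subsection{Removing the stops}

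\begin{prop}\label{Aprop}
There is an equivalence $\WW_\LL(M,\Lambda_1)\simeq\Perf_\LL(A)$. It identifies $\WW_\LL(M)$ with the quotient by the modules $M_\beta$, where $\beta$ runs over the chambers $\Delta_S$ with $m\in S$.
\end{prop}

\begin{proof}
We first compute the morphisms from a chamber $\alpha$ to $T_1(I)$. Let $B_a=[j_a+1,j_{a+1}]$, for $1\le a<r$, be the blocks of $I$. Represent the terms of the complex by $\beta^1,\dots,\beta^r\in\Z^m$ with $\beta^{a+1}=\beta^a+\one_{B_a}$. Put $d=\beta^r-\alpha$. If some $d_i<0$, all the spaces $\cA(\alpha,\beta^a)$ vanish.

Suppose $d\ge0$, and put $\nu_b=\min_{i\in B_b}d_i$. The minimum of $\beta^a-\alpha$ on $B_b$ is $\nu_b$ for $b<a$, and $\nu_b-1$ for $b\ge a$. The blocks of $I\cup j_a$ are the $B_b$ with $b\ne a-1,a$, together with $B_{a-1}\cup B_a$ if $1<a<r$. Thus $\cA(\alpha,\beta^a)\ne0$ exactly when all of the following hold:
\begin{itemize}
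\item $\nu_b=0$ for $b\le a-2$, and $\nu_b=1$ for $b\ge a+1$;
\item $\nu_a\ge1$, if $a<r$;
\item $\nu_{a-1}=0$ or $\nu_a=1$, if $1<a<r$.
\end{itemize}
If all $\nu_b$ vanish, only the last term is nonzero. Otherwise let $a$ be the first index with $\nu_a\ge1$. If $\nu_b=1$ for all $b>a$, the nonzero terms are those in positions $a$ and $a+1$, and the map between them is an isomorphism. If not, all terms vanish.

So the cohomology is $\kk$, in the last position, when $d\ge0$ and the support $Q$ of $d$ contains no block of $I$. It is zero otherwise. The reflected statement holds for $T_2(I)$.

Now let $\alpha$ be admissible. Consider $T_2(I)$ with $0\notin I$. If $Q$ contained no block of $I$, then on the face $\Delta_\alpha^Q=\Delta^Q_{I\cup0}$ the root in $\ell_0$ could tend to $-\infty$, contradicting admissibility. Hence there are no morphisms from $L_S$ to $\DD_2$ when $0\notin S$. These $L_S$ generate $\WW/\DD_2$, as the complexes $T_2(I)$ show, and morphisms out of them are unchanged in the quotient. This gives the first equivalence.

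Next consider $T_1(I)$ with $m\notin I$, so that $\beta=\beta^r$ represents $I\cup m$. If $Q$ contains no block of $I$, the root in $\ell_m$ can tend to $+\infty$, so $\Delta_{\alpha\beta}$ is unbounded. If $Q$ contains a block of $I$, every polynomial in $\Delta_{\alpha\beta}$ has all its roots at most $\pi_m$. Then $\xi>0$ on this face, which is therefore bounded by \eqref{recession}. Thus $T_1(I)$ corresponds to $M_\beta$.
\end{proof}

\section{B-side}\label{Bside}

\subsection{Sparse arrangements and their toric models}\label{toric}

Consider a bipartite graph with \emph{rows} $i\in[0,m]$, \emph{columns} $j\in[0,k]$ and edge set $E$. We assume that $(0,j)\in E$ for every $j$ and that every row has an edge. Put $E^\circ=E\setminus\{(0,0)\}$. The columns $j\ge1$ are called \emph{ordinary}. For a set of edges $\sigma$, write $\sigma_j$ for its part in column $j$.

Choose $s_e\in\{0,1\}$ and $\omega_e\in\Z$ for $e\in E$, with $s_{00}=0$, such that
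\begin{itemize}
\item[(G1)] the alternating sum of $\omega$ along any cycle is nonzero;
\item[(G2)] $\omega_{00}>\sum_{e\in E^\circ}|\omega_e|$.
\end{itemize}
For a large real number $\lambda$, set
\[ g_j(z)=\sum_{(i,j)\in E}(-1)^{s_{ij}}\lambda^{\omega_{ij}}z_i,\qquad
\V=\{z_0=1,\ g_1=\dots=g_k=0\},\qquad \xi=g_0|_\V. \]
If $\V\neq\emptyset$ and $\xi$ is nonconstant on the lines of the arrangement, we call $(\V,\xi)$ a \emph{sparse} polarized arrangement. We assume this from now on.

By (G1), a minor of the coefficient matrix is nonzero exactly when the corresponding subgraph has a perfect matching, and it then has a unique leading term in $\lambda$. This has two consequences.

First, the arrangement is simple. If the equations have rank less than $k$ in the variables $z_i$, $i\in[1,m]\setminus Q$, then a maximum matching extends by an edge $(0,j)$, so there is no solution vanishing on $Q$.

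Second, the oriented matroid is independent of $\lambda\gg0$. It can be computed over the real closed field $\mathbb K$ of Hahn series in $\lambda^{-1}$ with real exponents. We write $\val$ for the leading exponent of $\lambda$.

For $\alpha\in\Z^m$, with $\alpha_0=0$, the \emph{sign} of an edge $e=(i,j)$ is $(-1)^{\alpha_i+s_e}$. Given $F\subset[0,m]$ and $p\in\R^F$, an edge $(i,j)$ with $i\in F$ is \emph{tight} if it maximizes $p_i+\omega_{ij}$ among the edges joining $F$ to column $j$. By (G1), the tight edges form a forest. Call $p$ \emph{balanced} if every ordinary column adjacent to $F$ has tight edges of both signs. The next lemma is the linear case of patchworking.

\begin{lem}\label{patch}
A point $p\in\R^F$ is balanced if and only if $p=\val z$ for some solution $z\in\mathbb K^{[0,m]}$ of $g_1=\dots=g_k=0$ with support $F$ and signs $(-1)^{\alpha_i}$.
\end{lem}

\begin{proof}
For a solution, the leading terms of each equation cancel, so $\val z$ is balanced.

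Conversely, root each component of the forest of tight edges at a row. Each ordinary column then has a child edge whose sign is opposite to that of its parent edge. Going down the forest, we can therefore choose reals $u_i>0$ such that $z_i=(-1)^{\alpha_i}u_i\lambda^{p_i}$ solves the equations to leading order. Select one child in each column. The leading order system is triangular and invertible in the selected variables. So lower order corrections of these variables give an exact solution.
\end{proof}

Now take $F=[0,m]$ and $p_0=0$. Let $Z_e\subset\R^m$ be the closed convex set on which $e$ is tight. Let $\Sigma$ be the simplicial complex of subsets $\sigma\subset E^\circ$ with $\bigcap_{e\in\sigma}Z_e\ne\emptyset$, including $\sigma=\emptyset$.

The polyhedron $\{(p,q):q_j\ge p_i+\omega_{ij}\text{ for }(i,j)\in E\}$ is pointed and simple, and the equalities at each vertex form a spanning tree. This tree contains $(0,0)$. Otherwise $q_0$ would be an alternating sum of numbers $\omega_e$ with $e\in E^\circ$, contradicting $q_0\ge\omega_{00}$ and (G2). Hence $\Sigma$ is the normal fan of the facet $\Pi=\{q_0=\omega_{00}\}$. In the coordinates $(-p,q)$ its rays are
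\[ \rho_{ij}=(\one_i,\one_j)\in\Z^m\oplus\Z^k,\qquad (i,j)\in E^\circ,\qquad\text{where }\one_0=0. \]
For maximal $\tau\in\Sigma$, the set $\tau\cup(0,0)$ is a spanning tree, so the fan is smooth. We write $(p(\tau),q(\tau))$ for the corresponding vertex of $\Pi$.

Let $\ov\XX$ be the toric $\kk$-scheme of $\Sigma$, with divisors $D_e$, affine charts $\UU_\sigma$ and orbits $O_\sigma$. The basic characters $t_i$ and $w_j$ have divisors $\sum_jD_{ij}$ and $\sum_iD_{ij}$. Put
\[ w=w_1+\dots+w_k,\qquad \XX=\ov\XX\setminus\bigcup_iD_{i0}. \]
A maximal chart $\UU_\tau$ has coordinates $y_e$, $e\in\tau$, in which $w_j=\prod_{e\in\tau_j}y_e$.

A grading datum, extended by $\deg w_j=2l$, grades the rings $\OO(\UU_\sigma)$. A \emph{factorization} is a compatibly graded quasicoherent sheaf with an endomorphism $\delta$ of degree $l$ such that $\delta^2=w$. It is \emph{finite} if the sheaf is a vector bundle. For finite $G$, put $\RHom(G,H)=R\Gamma(G^\vee\otimes H)$, computed by the \v Cech complex. The finite factorizations generate the dg category $\MF_\LL(\ov\XX,w)$. The same definition applies to $\XX$.

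\subsection{Koszul factorizations and their morphisms}

In this subsection we use the universal grading. For $\alpha\in\Z^m$ and $\varphi\in\Z^{[0,k]}$, put
\[ D(\alpha,\varphi)=\sum_{e=(i,j)\in E^\circ}\Big\lceil\frac{\alpha_i+\varphi_j+s_e}{2}\Big\rceil D_e. \]
Let $\theta_1,\dots,\theta_k$ be exterior variables of degree $l$. Regarding the sheaves $\OO(D)$ as sheaves of Laurent polynomials, define
\[ P_\alpha=\bigoplus_{\varphi\in\{0,1\}^k}\OO(D(\alpha,\varphi))\,\theta^\varphi\quad(\text{with }\varphi_0=0),\qquad
\delta=\sum_{j=1}^k\Big(\theta_j+w_j\frac{\partial}{\partial\theta_j}\Big). \]
This is a finite factorization, because adding $2$ to $\varphi_j$ adds the divisor of $w_j$ to $D(\alpha,\varphi)$. Likewise $P_{\alpha+2\one_i}=t_i^{-1}P_\alpha$. For $\alpha\le\beta$, the inclusion $P_\alpha\subset P_\beta$ is a closed morphism $f_{\alpha\beta}$, and $f_{\beta\gamma}f_{\alpha\beta}=f_{\alpha\gamma}$.

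Taking $\varphi_0=-1$ instead gives $P_\alpha^-=P_\alpha(-\sum D_{i0})$, where the sum is over the negative edges in column $0$. Let $N_\alpha$ be the cone of $P_\alpha^-\subset P_\alpha$.

Let $\Supp P_\alpha$ be the set of $\sigma\in\Sigma$ with edges of both signs in every ordinary column. Let $\Supp N_\alpha$ consist of those $\sigma\in\Supp P_\alpha$ that also have a negative edge in column $0$. Both sets are upward closed.

\begin{lem}\label{support}
Let $G=P_\alpha$ or $N_\alpha$. If $\sigma\notin\Supp G$, then $G$ is contractible on $\UU_\sigma$. If $\sigma\in\Supp G$, the differential of $G$ vanishes on $O_\sigma$.
\end{lem}

\begin{proof}
The components of $\theta_j$ vanish exactly along the positive divisors in column $j$, and those of $w_j\partial/\partial\theta_j$ along the negative ones. If the components of one of these two operators are invertible, their inverses give a contraction. The same reasoning applies to $P^-_\alpha\to P_\alpha$.
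\end{proof}

\begin{prop}\label{homs}
Let $\alpha$ be admissible and let $\beta\in\Z^m$. The weight $0$ parts of $\Hom^*(P_\alpha,P_\beta)$ and $\Hom^*(P_\alpha,N_\beta)$ lie in cohomological degree $0$, and they equal $\cA(\alpha,\beta)$ and $M_\beta(\alpha)$ respectively. When nonzero, each is generated by the class of the inclusion $f_{\alpha\beta}$.
\end{prop}

\begin{proof}
Put $d=\beta-\alpha$ and $d_0=0$. Signs of edges refer to $\alpha$. We compute the morphisms to $P_\beta$ and to $P_\beta^-$ together, setting $c_0=0$ in the first case and $c_0=-1$ in the second.

\smallskip\noindent
{\it Step 1. The complex on a chart.}
On the open torus, the weight $0$ part of the morphism complex is $K^{\otimes k}$, where $K$ has a basis $x_{\varphi,c}$ with $\varphi\in\{0,1\}$ and $c\in\Z$. In the $j$th factor, $x_{\varphi,c}$ kills $\theta_j^{1-\varphi}$ and sends $\theta_j^\varphi$ to $w_j^b\theta_j^{\varphi'}$, where $\varphi+c=2b+\varphi'$. It has degree $c$, and
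\[ \partial x_{\varphi,c}=x_{\varphi,c+1}-(-1)^cx_{1-\varphi,c+1}. \]
The cycles of degree $c$ are spanned by $x_{0,c}+(-1)^cx_{1,c}$. Each of the two basis vectors of degree $c-1$ maps to this cycle, up to sign. In particular $K$ is acyclic.

The element $\bigotimes_jx_{\varphi_j,c_j}$ is regular along $D_e$ exactly when $D(\beta,\varphi+c)\ge D(\alpha,\varphi)$ along $D_e$. So it has a pole along $D_e$, for $e=(i,j)$, if and only if
\begin{equation}\label{bad}
d_i+c_j\le-2,\qquad\text{or}\qquad d_i+c_j=-1\ \text{ and }\ \alpha_i+\varphi_j+s_e\text{ is odd}.
\end{equation}
We call such edges \emph{bad} for this element. The edge $(0,0)$ never satisfies \eqref{bad}. In column $0$, badness does not depend on the element.

It follows that the complex on $\UU_\sigma$ is zero if $\sigma_0$ contains a bad edge, and is a tensor product $\bigotimes_{j\ge1}K_j(\sigma)$ of subcomplexes of $K$ otherwise. If $\sigma_j=\emptyset$, then $K_j(\sigma)=K$. If not, let $\mu_j$ be the minimum of $d_i$ over the edges of $\sigma_j$. Then $K_j(\sigma)$ is spanned by all $x_{\varphi,c}$ with $c\ge-\mu_j$, together with one basis vector of degree $-\mu_j-1$ if all the minimizing edges have the same sign.

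Thus $K_j(\sigma)$ is acyclic unless the minimizing edges have both signs. In that case its cohomology is $\kk$ in degree $-\mu_j$, generated by the identity if $\mu_j=0$.

\smallskip\noindent
{\it Step 2. Discarding edges.}
Let $E_d\subset E$ consist of the edges $(i,j)$ for which $d_i$ is minimal among all edges of column $j$. Write $\Sigma[B]$ for the subcomplex of $\Sigma$ induced on a set of edges $B$, and put $\Sigma_d=\Sigma[E_d]$. We claim that restriction to the open toric subscheme with fan $\Sigma_d$ is a quasi-isomorphism on our weight $0$ complex.

The \v Cech complex has bounded length, so we may check this for one basis element at a time. Let $B$ be its set of bad edges. Its contribution to the $u$th sheaf cohomology is $\widetilde H^{u-1}(\Sigma[B];\kk)$, naturally with respect to subfans \cite[Thm.~9.1.3]{CLS}. By the nerve theorem, it suffices to show that the inclusion
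\[ Z'=\bigcup_{e\in B\cap E_d}Z_e\ \subset\ Z=\bigcup_{e\in B}Z_e \]
is a homotopy equivalence.

Consider the flow $p\mapsto p-td$, $t\ge0$. It preserves $Z_e$ for $e\in E_d$, and hence $Z'$. Suppose a bad edge $(i,j)$ is tight at $p$. At a later time, either it is still tight, or an edge $(i',j)$ with $d_{i'}<d_i$ is tight. Such an edge is bad by \eqref{bad}. So the flow also preserves $Z$. On a compact set and for large $t$, all tight edges belong to $E_d$. Hence the flow carries every compact subset of $Z$ into $Z'$, which proves the claim.

\smallskip\noindent
{\it Step 3. Tropical polyhedra.}
For $e\in E_d$, let $Z^d_e\subset\R^m$ be the closed convex set on which $e$ maximizes $p_i+\omega_{ij}$ among the edges of $E_d$ in its column. We say that $e$ is $d$-tight there. Put $Z^d_\sigma=\bigcap_{e\in\sigma}Z_e^d$. The flow shows that, for $\sigma\subset E_d\cap E^\circ$, this set is nonempty exactly when $\sigma\in\Sigma_d$.

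For any upward closed $S\subset\Sigma_d$, the order complex of $S$ has the cohomology of $\bigcup_{\sigma\in S}Z^d_\sigma$, naturally in $S$. To see this, attach to each chain in $S$ the constant sheaf on $Z^d_\sigma$, where $\sigma$ is its largest member. These acyclic sheaves form a resolution of the constant sheaf on the union, because at each point $p$ of the union the poset $\{\sigma\in S:p\in Z^d_\sigma\}$ has a greatest element.

Let $S=\Sigma_d\cap\Supp P_\alpha$, and let $S'\subset S$ consist of the cones with a bad edge in column $0$. Let $\mu_j$ now denote the common value of $d_i$ on column $j$ of $E_d$, and put $\mu=\sum_{j\ge1}\mu_j$. By Step 1, the complex on $\UU_\sigma$, for $\sigma\in\Sigma_d$, is acyclic unless $\sigma\in S\setminus S'$. On $S\setminus S'$ it is independent of $\sigma$, with cohomology $\kk$ in degree $-\mu$. We compute derived global sections as the homotopy limit over the poset $\Sigma_d$, and find that the weight $0$ cohomology is
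\begin{equation}\label{pair}
H^{*+\mu}(C,C';\kk).
\end{equation}
Here $C$ is the set of $p$ at which every ordinary column has $d$-tight edges of both signs. The subset $C'\subset C$ consists of the points at which some bad edge of column $0$ is $d$-tight.

\smallskip\noindent
{\it Step 4. The case where some $d_i<0$.}
Let $F$ be the set of rows on which $d$ attains its minimum, so that $0\notin F$. In a column adjacent to $F$, the edges of $E_d$ are exactly those coming from $F$. So for $p\in C$ the point $p|_F$ is balanced.

Lemma~\ref{patch} gives a recession vector $r$ of $\Delta_\alpha$ with support $F$ and $\val r=p|_F$. By \eqref{recession}, $g_0(r)<0$. Therefore column $0$ has a negative $d$-tight edge coming from $F$, and this edge is bad by \eqref{bad}. Thus $C'=C$, and \eqref{pair} vanishes for both values of $c_0$.

\smallskip\noindent
{\it Step 5. The case $d\ge0$.}
Every column is adjacent to row $0$. So $\mu=0$, and $E_d$ consists of the edges coming from $F=\{i:d_i=0\}$. For $c_0=0$ we have $C'=\emptyset$. For $c_0=-1$, the set $C'$ is the set $C^-$ of points of $C$ at which a negative edge of column $0$ is $d$-tight. By \eqref{pair} and the exact triangle defining $N_\beta$, the two spaces in the proposition are $H^*(C)$ and $H^*(C^-)$. In both, $f_{\alpha\beta}$ represents the class $1$.

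The sets $C$ and $C^-$ are defined by inequalities of the form $\max(p_i+a_i)\ge\max(p_{i'}+b_{i'})$. They are therefore closed under the operations
\[ (p,p')\mapsto\max(p+a,\,p'+a'),\qquad \max(a,a')=0, \]
with the maximum taken coordinatewise. Fix $p'$, raise $a'$ from a very negative value to $0$, and then lower $a$ from $0$. This contracts any compact subset to $p'$. So each of $C$ and $C^-$ is empty or contractible.

By Lemma~\ref{patch}, $C\ne\emptyset$ if and only if $\Delta_{\alpha\beta}\ne\emptyset$. It remains to show that $C^-\ne\emptyset$ if and only if $\Delta_{\alpha\beta}$ is unbounded.

If $\Delta_{\alpha\beta}$ is unbounded, then by \eqref{recession} it has a point $z$ over $\mathbb K$ with support $F$ and $g_0(z)<0$. Its valuation gives a point of $C^-$. Conversely, a point of $C^-$ gives $z\in\Delta_{\alpha\beta}$ with $\val z_i+\omega_{i0}\ge\omega_{00}$ for some $i\ge1$. At a vertex of the arrangement, Cramer's rule gives $\val z_i+\omega_{i0}\le\sum_{E^\circ}|\omega_e|<\omega_{00}$. So $z$ is not a convex combination of vertices, and the face is unbounded.
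\end{proof}

\subsection{Generation and localization}\label{generation}

Call $\sigma\in\Sigma$ \emph{critical} if $|\sigma_j|\ge2$ for all ordinary $j$. Every cone in $\Supp P_\alpha$ is critical.

Let $\tau$ be a maximal critical cone, and root the tree $\tau\cup(0,0)$ at row $0$. There is a unique $\alpha(\tau)\in\{0,1\}^m$ with the following two properties. The child edges of column $0$ are negative. In each ordinary column, all child edges have the sign opposite to that of the parent edge. Put $h(\tau)=\sum_ip_i(\tau)$.

\begin{lem}\label{trees}
(i) The vector $\alpha(\tau)$ is admissible.

(ii) If $\tau'\ne\tau$ is a maximal cone in $\Supp P_{\alpha(\tau)}$, then $h(\tau')<h(\tau)$.

(iii) Every critical $\sigma$ is contained in a maximal cone $\tau$ such that $\sigma\in\Supp P_{\alpha(\tau)}$. If $\sigma_0\ne\emptyset$, then also $\sigma\in\Supp N_{\alpha(\tau)}$.
\end{lem}

\begin{proof}
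Let $F\ne\emptyset$, and let $p\in\R^F$ be balanced for $\alpha(\tau)$. Let $F'\subset F$ be the set on which $p_i-p_i(\tau)$ is maximal. Suppose a column is joined to $F'$ by an edge of the tree. Then its tight edges at $p$ are exactly the tree edges coming from $F'$. So if a child of an ordinary column lies in $F'$, balancedness forces its parent to lie in $F'$. Climbing the tree, we conclude that
\begin{equation}\label{maxprinciple}
F'\text{ contains row }0\text{ or a child of column }0.
\end{equation}

(i) The point $p(\tau)$ is balanced, so $\Delta_{\alpha(\tau)}\ne\emptyset$. Let $r$ be a nonzero recession vector of this chamber over $\mathbb K$, and take $p=\val r$. Here $0\notin F$, so $F'$ contains a child of column $0$. All tight edges of column $0$ are then child edges of the tree. These are negative, so $g_0(r)<0$.

(ii) Take $p=p(\tau')$. For a child $i$ of column $0$ in $\tau$, we have $p_i+\omega_{i0}\le\omega_{00}=p_i(\tau)+\omega_{i0}$. Also $p_0=p_0(\tau)$. So \eqref{maxprinciple} gives $p(\tau')\le p(\tau)$. Equality would force $\tau'=\tau$.

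(iii) Among the maximal cones containing $\sigma$, choose $\tau$ with $h(\tau)$ largest. It suffices to show that $\sigma$ contains the parent edge of every ordinary column, since $\sigma$ also contains a child edge of each.

Suppose this fails for column $j$. Let $F$ and $J$ be the sets of rows and columns in the subtree starting at $j$. Starting from the vertex of $\Pi$ given by $\tau$, raise all $p_i$ with $i\in F$ and all $q_{j'}$ with $j'\in J$ by the same amount. This moves along an edge of $\Pi$ and keeps $\sigma$ tight. If some edge of the graph joined $F$ to a column outside $J$, we would reach a vertex with larger $h$. So there is no such edge. In particular, $F$ is not adjacent to column $0$.

Every column in $J$ has a child, and $j$ has at least two. Hence $|F|>|J|$, and some nonzero tangent vector to $\V$ is supported in $F$. Choose one of minimal support. It is the direction of a line on which $\xi$ is constant, which is a contradiction.
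\end{proof}

We now return to an arbitrary grading datum. A \emph{complex} means a graded module or sheaf with a square-zero endomorphism of degree $l$.

\begin{lem}\label{flat}
(i) Over a regular graded ring of finite dimension, an acyclic complex of flat modules remains acyclic after tensoring with any complex.

(ii) Let $\Sigma'\subset\Sigma''$ be subfans of $\Sigma$, with $\Sigma'$ possibly empty. Let $G$ be a complex of flat sheaves on the scheme of $\Sigma''$. If $G|_{O_\sigma}$ is acyclic for all $\sigma\in\Sigma''\setminus\Sigma'$, then restriction to the scheme of $\Sigma'$ is a quasi-isomorphism on $R\Gamma(G)$.

(iii) Let $G$ be a finite factorization and $H$ a flat one. Then $(G^\vee\otimes H)|_{O_\sigma}$ is acyclic if $\sigma$ is not critical, or if $\sigma$ is critical and the complex $H|_{O_\sigma}$ is acyclic.
\end{lem}

\begin{proof}
(i) Let $Z$ be the module of cycles of the acyclic complex $G$. The sequence $0\to Z\to G\to Z(l)\to0$ and finiteness of the global dimension show that $Z$ is flat. This settles the case of a tensor factor with zero differential. Any complex is an extension of two such complexes.

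(ii) Remove maximal cones one at a time. Removing $\sigma$ changes $R\Gamma(G)$ by a shift of $G(\UU_\sigma)\otimes H^{|\sigma|}_{O_\sigma}(\UU_\sigma,\OO)$. This local cohomology module has an exhaustive increasing filtration whose quotients are shifts of $\OO(O_\sigma)$. Since $G$ is flat, the tensor product is acyclic.

(iii) If $|\sigma_j|\le1$ for some ordinary $j$, then some $\partial w/\partial y_e$ is invertible on $\UU_\sigma$. Differentiating $\delta^2=w$ with a homogeneous connection shows that $G$ is contractible on $\UU_\sigma$. If $\sigma$ is critical, then $w$ vanishes on $O_\sigma$, and we apply (i).
\end{proof}

\begin{prop}\label{orthogonal}
Let $H$ be a flat factorization on $\ov\XX$.

(i) If $\RHom(P_{\alpha(\tau)},H)=0$ for all maximal critical $\tau$, then $H|_{O_\sigma}$ is acyclic for all critical $\sigma$.

(ii) If $\RHom(N_{\alpha(\tau)},H)=0$ for all maximal critical $\tau$, then $H|_{O_\sigma}$ is acyclic for all critical $\sigma$ with $\sigma_0\ne\emptyset$.
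\end{prop}

\begin{proof}
Write $G_\tau$ for $P_{\alpha(\tau)}$ in case (i), and for $N_{\alpha(\tau)}$ in case (ii). By Lemma~\ref{trees}(iii), it suffices to prove that $H|_{O_\sigma}$ is acyclic whenever $\sigma\subset\tau$ and $\sigma\in\Supp G_\tau$. We use induction on $h(\tau)$.

Put $G=G_\tau^\vee\otimes H$. We claim that $G|_{O_\sigma}$ is acyclic for every $\sigma\not\subset\tau$. If $\sigma\notin\Supp G_\tau$, this follows from Lemma~\ref{support}. Otherwise, Lemma~\ref{trees}(iii) gives $\tau'\supset\sigma$ with $\sigma\in\Supp G_{\tau'}$. Then $\tau'\ne\tau$, and $\tau'\in\Supp P_{\alpha(\tau)}$ because supports are upward closed. So $h(\tau')<h(\tau)$, and the claim follows from the inductive hypothesis and Lemma~\ref{flat}(iii).

Lemma~\ref{flat}(ii) now gives $G(\UU_\tau)\simeq\RHom(G_\tau,H)=0$. By Lemma~\ref{flat}(i), $G|_{O_\sigma}$ is acyclic for all $\sigma\subset\tau$. If also $\sigma\in\Supp G_\tau$, then Lemma~\ref{support} shows that $G|_{O_\sigma}$ is a nonempty direct sum of shifts of $H|_{O_\sigma}$.
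\end{proof}

\begin{thm}\label{Bthm}
Let $(\V,\xi)$ be a sparse polarized arrangement, and fix a grading datum.

(i) There is an equivalence $\Perf_\LL(A)\simeq\MF_\LL(\ov\XX,w)$. It sends the projective module of an admissible $\alpha$ to $P_\alpha$, and it sends $M_\beta$ to $N_\beta$ for every $\beta\in\Z^m$.

(ii) Every $N_\beta$ vanishes on $\XX$. Restriction identifies $\MF_\LL(\XX,w)$ with the quotient of $\MF_\LL(\ov\XX,w)$ by the $N_\beta$ with $\beta$ admissible.
\end{thm}

\begin{proof}
By Proposition~\ref{homs}, the $\LL_u$-graded dg endomorphism algebra of the admissible $P_\alpha$ has cohomology $A$, concentrated in cohomological degree $0$. Truncation shows that it is quasi-isomorphic to $A$. In the same way, the module defined by $N_\beta$ is quasi-isomorphic to $M_\beta$. Both statements survive regrading. So for (i) it remains to show that the admissible $P_\alpha$ generate.

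Call a flat factorization $H$ \emph{null} if $\RHom(G,H)=0$ for all finite $G$. Let $\mathcal T$ be the homotopy category of flat factorizations modulo the null ones. The \v Cech resolution $H\to\check H$ is flat and has null cone, and the ordinary morphism complex from a finite $G$ to $\check H$ is $\RHom(G,H)$. Hence $\RHom(G,H)$ computes morphisms in $\mathcal T$. It commutes with direct sums in $H$, so the finite factorizations are compact generators of $\mathcal T$.

We use the following form of Neeman's theorem \cite[Thm.~2.1]{Ne}. Let $\mathcal G$ be a set of compact objects closed under shifts. Every object $G'$ maps to some $H\in\mathcal G^\perp$, with cone in the localizing subcategory generated by $\mathcal G$. If $G$ and $G'$ are compact, then $\Hom(G,H)$ is the space of morphisms from $G$ to $G'$ in the quotient of the compact objects by $\mathcal G$. In particular, $\mathcal G$ generates the compact objects if $\mathcal G^\perp=0$.

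Suppose $H$ is right orthogonal to all admissible $P_\alpha$. By Lemma~\ref{trees}(i), Proposition~\ref{orthogonal}(i) and Lemma~\ref{flat}(ii),(iii), it is null. This proves (i).

For (ii), the $N_\beta$ are contractible on $\XX$ by construction. Apply Neeman's theorem to the $N_\beta$ with $\beta$ admissible, and take $G$ and $G'$ finite. The map $G'\to H$ induces an isomorphism on $R\Gamma(\XX,G^\vee\otimes-)$, since this functor kills the $N_\beta$ and commutes with sums. Proposition~\ref{orthogonal}(ii) and Lemma~\ref{flat} then give
\[ \RHom_{\ov\XX}(G,H)\simeq\RHom_\XX(G,H)\simeq\RHom_\XX(G,G'). \]
Thus restriction is fully faithful on the quotient.

Finally, let $H$ be a flat factorization on $\XX$ which is right orthogonal to all $P_\alpha|_\XX$ with $\alpha$ admissible. The inclusion $\XX\subset\ov\XX$ is affine, so the direct image of $H$ is flat and Proposition~\ref{orthogonal}(i) applies to it. By Lemma~\ref{flat}, $H$ is null on $\XX$. So the $P_\alpha|_\XX$ generate $\MF_\LL(\XX,w)$.
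\end{proof}

Part (i) is Theorem~\ref{sparse-intro}.

\subsection{Arbitrary simple arrangements}

Let $(\V,\xi)$ now be any polarized arrangement as in Sec.~\ref{review}. Let $g_1,\dots,g_k$ be the affine functions vanishing on $\V$ whose linear parts have minimal support, one for each support. Their constant terms are nonzero by simplicity. Extend $\xi$ to an affine function $g_0$ on $\R^m$ with positive constant term. The nonzero coefficients of $g_0,\dots,g_k$ and their signs define $E$ and $s$. Let $\mathfrak X$ be the quotient stack of $\A^{E^\circ}$ by the subgroup of its torus fixing all the monomials $t_i=\prod_jy_{ij}$ and $w_j=\prod_iy_{ij}$, for $i,j\ge1$. The factorizations $P_\alpha$ are defined on $\mathfrak X$ by the same formula as before.

\begin{prop}\label{embedding}
The admissible $P_\alpha$ define a fully faithful functor $\Perf_\LL(A)\to\MF_\LL(\mathfrak X,w)$.
\end{prop}

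\begin{proof}
Line bundles on $\mathfrak X$ have no higher cohomology. So the weight $0$ part of $\RHom(P_\alpha,P_\beta)$ is the complex of Step 1 of Proposition~\ref{homs}, with $\sigma=E^\circ$. Let $F$ be the set of rows on which $d=\beta-\alpha$ is minimal, where $d_0=0$.

If $d\ge0$, the cohomology is $\kk f_{\alpha\beta}$ when every $g_j$ with $j\ge1$ has terms of both signs in $F$, and is zero otherwise. Every relation among the $z_i$ decomposes into minimal ones without cancellation in the linear part. So, by Farkas' lemma, this condition means that $\Delta_{\alpha\beta}\ne\emptyset$.

If some $d_i<0$ and the cohomology is nonzero, then every $g_j$ with $j\ge1$ that involves $F$ has terms of both signs in $F$. The theorem of the alternative gives a recession vector of $\Delta_\alpha$ with support $F$. By \eqref{recession}, column $0$ has a negative edge coming from $F$. This edge is bad, so the complex vanishes after all.

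Thus the endomorphism algebra is $A$, in cohomological degree $0$, and is formal.
\end{proof}

\section{Homological mirror symmetry}\label{hms}

\subsection{The cyclic arrangement is sparse}

Let $m=n+k$. Take the complete bipartite graph between the rows $1,\dots,n,0$ and the columns $1,\dots,k,0$, and add the edges $(n+j,j)$ for $j\in[1,k]$. Put $s_e=1$ and $\omega_e=0$ on the added edges, and $s_e=0$ on the others.

Order the rows and columns of the complete part as listed, with $0$ last. Choose $\omega$ so that
\begin{equation}\label{supermodular}
\omega_{ij}+\omega_{i'j'}>\omega_{ij'}+\omega_{i'j}\qquad\text{whenever } i\prec i'\text{ and }j\prec j'.
\end{equation}
These inequalities are open, and they are preserved by increasing $\omega_{00}$. So we can also arrange (G1) and (G2).

\begin{lem}\label{cyclic}
These data define a sparse polarized arrangement with the oriented matroid of the cyclic one, up to renumbering the coordinates and changing their signs. Moreover,
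\[ \ov\XX=\ov\YY_{n,k}\times\A^k_U,\qquad\XX=\YY_{n,k}\times\A^k_U, \]
with $t_i=X_i$ for $i\le n$, $t_{n+j}=U_j$ and $w_j=U_jV_j$.
\end{lem}

\begin{proof}
The equations have the form $z_{n+j}=\sum_ic_{ij}z_i$ and $\xi=\sum_ic_{i0}z_i$, with $c_{ij}=\lambda^{\omega_{ij}}$ and $i$ running over $1,\dots,n,0$. By \eqref{supermodular}, the diagonal term dominates each minor of $c$. So all these minors are positive.

On the other side, rename the points $\pi_1<\dots<\pi_m<\pi_*$ as $a_n<\dots<a_1<b_1<\dots<b_k<b_0$. For a monic polynomial $f$ of degree $n$, partial fractions give
\[ \frac{f(b_j)}{\prod_i(b_j-a_i)}=\sum_{i=1}^n\frac{z_i}{b_j-a_i}+1,\qquad z_i=\frac{f(a_i)}{\prod_{i'\ne i}(a_i-a_{i'})}. \]
This is a system of the same form. Its matrix is a Cauchy matrix with a final row of ones, and all its minors are positive by Cauchy's determinant formula. The signs of the minors of $c$ determine the oriented matroid, so the first assertion follows.

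By \eqref{supermodular}, the edges $(i,j')$ and $(i',j)$ with $i\prec i'$ and $j\prec j'$ cannot both be tight. So each maximal cone consists of the edges $(n+j,j)$ and a monotone lattice path from $(1,1)$ to $(0,0)$, with $(0,0)$ omitted.

Use the characters $X_i=t_i$, $U_j=t_{n+j}$ and $V_j=w_j/U_j$. The rays $\rho_{n+j,j}$ split off the factor $\A^k_U$. The remaining rays are the vectors $(\one_i,\one_j)$ in $\Z^n\oplus\Z^k$. The cone of a lattice path is the region of the orthant in which the partial sums in \eqref{shuffle} are interleaved as the path prescribes. All paths occur, since the support of a normal fan is convex and here contains the coordinate rays. Finally, the poles of $X_{n+1}$ are exactly the divisors $D_{i0}$.
\end{proof}

\subsection{Equivalences of categories}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{Aprop}, Lemma~\ref{cyclic} and Theorem~\ref{Bthm}(i) give
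\[ \WW_\LL(M,\Lambda_1)\simeq\Perf_\LL(A)\simeq\MF_\LL(\ov\XX,w). \]
The kernel of stop removal corresponds to the subcategory generated by the $N_\beta$ for the chambers $\Delta_S$ with $m\in S$. All these objects vanish on $\XX$. They include every nonzero $N_\beta$ with $\beta$ admissible: if $0,m\notin S$, then $\Delta_S$ is compact and the corresponding $M_\beta$ is zero. So Theorem~\ref{Bthm}(ii) identifies the two quotients.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coh}]
The grading $\eta_0$ is the datum $\LL=\Z$ with $\deg X_i=0$ and $\deg U_j=2$. Then $\deg V_j=0$. Let $(Y,Z)$ be $(\ov\YY_{n,k},\ov\ZZ_{n,k})$ or $(\YY_{n,k},\ZZ_{n,k})$. We need the equivalence $D^b\Coh(Z)\simeq\MF_\Z(Y\times\A^k,w)$. Over a field this is the Koszul duality of Isik \cite{Is}. We recall the argument in order to cover our ring $\kk$.

On each chart the $V_j$ are monomials in disjoint sets of variables, so they form a regular sequence. Hence $\OO_Z$ is resolved by the Koszul algebra $B=\OO_Y\otimes\bigwedge[\zeta_1,\dots,\zeta_k]$, with $d\zeta_j=V_j$. Since $Y$ is regular of finite dimension and quasiprojective, truncating a resolution represents each object of $D^b\Coh(Z)$ by a dg $B$-module $C$ which is a bounded complex of vector bundles on $Y$.

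Send $C$ to the factorization $C[U_1,\dots,U_k]$ with differential $d+\sum_jU_j\zeta_j$. The divided power resolution of $B$ over $B\otimes_{\OO_Y}B$ identifies $\RHom_B(C,C')$ with the morphism complex of the two factorizations. So this functor is fully faithful.

Every $P_\alpha$ is in its image, because $U_j$ occurs in exactly one of the two operators of column $j$, and occurs linearly. The $P_\alpha$ generate, and $D^b\Coh(Z)$ is split-closed. So the functor is an equivalence.
\end{proof}

Finally, let $M(\V)$ be the complement of the complexified hyperplanes of a simple polarized arrangement on which no $z_i$ is constant. The generation and formality theorems of \cite[Sec.~1]{LLLM} state that, over $\Z$, the partially wrapped Fukaya category $\WW(M(\V),\xi)$ is generated by the admissible chambers, and that their $A_\infty$ endomorphism algebra is quasi-isomorphic to $\widetilde B(\V)$. Grade the Fukaya category as in that paper, and let $\LL$ be the corresponding datum. Theorem~\ref{Bthm}(i) and Proposition~\ref{embedding} then give the following.

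\begin{cor}\label{sparse-hms}
If $(\V,\xi)$ is sparse, then $\WW(M(\V),\xi)\simeq\MF_\LL(\ov\XX,w)$. For an arbitrary simple polarized arrangement, $\WW(M(\V),\xi)$ is equivalent to the subcategory of $\MF_\LL(\mathfrak X,w)$ generated by the admissible $P_\alpha$. \qed
\end{cor}

\begin{thebibliography}{AAEKO}
\bibitem[AAEKO]{AAEKO} M.~Abouzaid, D.~Auroux, A.~Efimov, L.~Katzarkov, D.~Orlov, \emph{Homological mirror symmetry for punctured spheres}, J. Amer. Math. Soc. 26 (2013), 1051--1083.
\bibitem[AAK]{AAK} M.~Abouzaid, D.~Auroux, L.~Katzarkov, \emph{Lagrangian fibrations on blowups of toric varieties and mirror symmetry for hypersurfaces}, Publ. Math. IH\'ES 123 (2016), 199--282.
\bibitem[Au1]{Au1} D.~Auroux, \emph{Fukaya categories and bordered Heegaard-Floer homology}, Proceedings of the ICM, 2010.
\bibitem[Au2]{Au2} D.~Auroux, \emph{Speculations on homological mirror symmetry for hypersurfaces in $(\mathbb C^*)^n$}, arXiv:1705.06667.
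\bibitem[Bo]{Bo} A.~Bondal, \emph{Derived categories of toric varieties}, Oberwolfach Reports 3 (2006).
\bibitem[BLPW]{BLPW} T.~Braden, A.~Licata, N.~Proudfoot, B.~Webster, \emph{Gale duality and Koszul duality}, arXiv:0806.3256.
\bibitem[CLS]{CLS} D.~Cox, J.~Little, H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, AMS, 2011.
\bibitem[DS]{DS} M.~Develin, B.~Sturmfels, \emph{Tropical convexity}, Doc. Math. 9 (2004), 1--27.
\bibitem[GS]{GS} B.~Gammage, V.~Shende, \emph{Mirror symmetry for very affine hypersurfaces}, arXiv:1707.02959.
\bibitem[GPS]{GPS} S.~Ganatra, J.~Pardon, V.~Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. 37 (2024).
\bibitem[Is]{Is} M.~U.~Isik, \emph{Equivalence of the derived category of a variety with a singularity category}, Int. Math. Res. Not. (2013), 2787--2808.
\bibitem[Ko]{Ko} D.~Ko\v zevnikov, \emph{Lagrangian skeleta of very affine complete intersections}, arXiv:2510.23418.
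\bibitem[LLM]{LLM} A.~Lauda, A.~Licata, A.~Manion, \emph{From hypertoric geometry to bordered Floer homology via the $m=1$ amplituhedron}, arXiv:2009.03981.
\bibitem[LLLM]{LLLM} S.~Lee, Y.~Li, S.-Y.~Liu, C.~Y.~Mak, \emph{Fukaya categories of hyperplane arrangements}, arXiv:2405.05856.
\bibitem[LP1]{LP1} Y.~Lekili, A.~Polishchuk, \emph{Homological mirror symmetry for higher dimensional pairs of pants}, arXiv:1811.04264.
\bibitem[LP2]{LP2} Y.~Lekili, A.~Polishchuk, \emph{Homological mirror symmetry for the symmetric squares of punctured spheres}, arXiv:2105.03936.
\bibitem[MSZ]{MSZ} H.~Morimura, N.~Sibilla, P.~Zhou, \emph{Homological mirror symmetry for complete intersections in algebraic tori}, arXiv:2303.06955.
\bibitem[Ne]{Ne} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992), 547--566.
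\bibitem[Ste]{Ste} G.~Stevenson, \emph{Subcategories of singularity categories via tensor actions}, Compos. Math. 150 (2014), 229--272.
\bibitem[St]{St} B.~Sturmfels, \emph{Viro's theorem for complete intersections}, Ann. Scuola Norm. Sup. Pisa 21 (1994), 377--386.
\end{thebibliography}

\end{document}
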